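\documentclass[10pt,aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}

\begin{document}

\title{Vortex cores for saddlelike singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact solutions of a renormalizable Euclidean scalar-tensor theory that regularize saddlelike causally discontinuous singularities, which have been proposed as a description of the end point of black hole evaporation. For a seven-parameter family of couplings, the field equations are solved by a vortex equation. The solutions are smooth and complete, and outside small Euclidean cores their effective metrics approach the flat trousers, Deutsch-Politzer, and teleporter spacetimes exponentially fast. We then show that complete spherically symmetric solutions exist for an open set of couplings, and that exact local solutions exist whenever the fourth-order terms are nondegenerate.
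\end{abstract}

\maketitle

\section{Introduction}

Forty years ago, Anderson and DeWitt asked whether the topology of space can change, and examined the question in the $1+1$ trousers spacetime \cite{AD}. This spacetime is flat except at one point, which has two future and two past light cones. Such a point is a quasiregular singularity \cite{ES}, and the same structure occurs in the Deutsch-Politzer time machine \cite{DP}. Feng, Mukohyama, and Carloni (FMC) \cite{FMC} named it a \emph{saddlelike causally discontinuous singularity} (SCDS), and argued that one forms in the last instant of a black hole that evaporates completely. It is then natural to ask whether some theory of gravity replaces an SCDS with something smooth.

The candidate put forward by FMC is the emergent Lorentz signature theory (ELST) of \cite{M13}, which builds on \cite{MU} and is perturbatively renormalizable \cite{MO}. Its fields are a Riemannian metric and a clock field $\varphi$, and matter sees an effective metric that is Lorentzian where the gradient of $\varphi$ is large. A saddle of $\varphi$ might therefore look like an SCDS from far away. FMC obtained two results in support of this idea. The first is an exact saddle solution with a flat Riemannian metric. It requires the potential for the gradient of $\varphi$ to be absent, and the gradient grows without bound. The second is an expansion, for generic couplings, that satisfies the field equations at the saddle point itself. They left open whether solutions actually describe SCDSs at long distances. Later work has treated perturbations of the flat vacuum \cite{FMC25} and homogeneous signature-changing cosmologies in a related second-order theory \cite{FMU}, but to our knowledge this question has remained unanswered.

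In this article, we answer it and strengthen both results of FMC, in three steps.
\begin{enumerate}
\item For a seven-parameter family of couplings, with a nonzero potential and Lorentzian gravitational waves, every flat spacetime in the class described in Sec.~\ref{sec:flat} is the long-distance limit of a smooth, complete, exact solution. The corrections decay exponentially.
\item The existence of complete solutions does not depend on tuning. For an open set in the space of all eleven couplings, there are complete spherically symmetric solutions in which regularized SCDSs are separated by large, nearly flat Lorentzian regions.
\item For all couplings with nondegenerate fourth-order terms, there are exact local saddle solutions that extend arbitrarily many core radii into the Lorentzian region. They include the spherically symmetric saddle at which a baby universe pinches off.
\end{enumerate}

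Several of the tools are known. Lorentzian metrics built from a Riemannian metric and a Morse function were used to model the trousers singularity by Louko and Sorkin \cite{LS}. Writing an action as a sum of squares is Bogomolny's device \cite{Bog}. The equation that results here is of Taubes type \cite{Taubes}. It is the one-form case of a vortex equation for holomorphic differentials studied in \cite{Fox,DW,Li,Nie}, and its relation to cone metrics is explained in \cite{Bap}. We claim no novelty for the existence theory of that equation, although we include a short proof in order to obtain explicit bounds. What is new is that it solves the four-dimensional field equations of the ELST, together with the two extensions to untuned couplings.

We describe the flat singular spacetimes in Sec.~\ref{sec:flat}, construct the solutions in Sec.~\ref{sec:reg}, and discuss their implications and limitations in Sec.~\ref{sec:disc}.

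\section{Saddlelike singularities and holomorphic one-forms}
\label{sec:flat}

\subsection{Construction}

Let $\Sigma$ be a connected Riemann surface and $\alpha$ a holomorphic one-form on it. We assume that $\alpha$ has a finite, nonzero number of zeros, all simple, and that the flat metric $|\alpha|^2$ is complete when the zeros are included as cone points. We call such a pair $(\Sigma,\alpha)$ a \emph{flat SCDS geometry}. Away from the zeros, one has locally $\alpha=dt+i\,dx$, with $t$ and $x$ fixed up to additive constants. Given constants $0<X_C<X_0$, the metric
\begin{equation}\label{eq:flat}
{\bf g}_{\rm flat}=-\left(\frac{X_0}{X_C}-1\right)dt^2+dx^2+dy^2+dz^2
\end{equation}
is then well defined, flat, and Lorentzian on $\Sigma\times\mathbb R^2$ away from the zeros. Near a zero there is a coordinate $Z=u+iv$ in which $t+ix=Z^2/2$. A neighborhood of the zero thus covers a neighborhood of a point in the Minkowski plane twice, so the zero has two future and two past light cones. It is an SCDS.

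\subsection{Trousers, time machines, and teleporters}

The choice $\Sigma=\mathbb C$, $\alpha=Z\,dZ$ gives the isolated SCDS, which FMC construct by gluing two copies of Minkowski space. The trousers spacetime is
\begin{equation}
\Sigma=\mathbb C\setminus\{1,-1\},\qquad
\alpha=\left(\frac{\ell_1}{Z-1}+\frac{\ell_2}{Z+1}\right)\frac{dZ}{2\pi},\qquad \ell_1,\ell_2>0 .
\end{equation}
Two circles of lengths $\ell_1$ and $\ell_2$ come in from $t=-\infty$ and merge at the single zero of $\alpha$.

One may also cut the $(t,x)$ plane along two segments of constant $t$ and equal length, and glue the upper bank of each to the lower bank of the other. The form $dt+i\,dx$ then extends holomorphically, with two simple zeros. If the segments lie at the same time, the result is a teleporter spacetime in the terminology of \cite{FMC}. If one is a time translate of the other, it is the Deutsch-Politzer spacetime, and $dt$ is closed but not exact.

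\section{Regularized SCDS in emergent Lorentz signature theories}
\label{sec:reg}

\subsection{Emergent Lorentz signature theories}

Let $g_{ab}$ be a Riemannian metric, and write $\varphi_a=\nabla_a\varphi$, $\varphi_{ab}=\nabla_a\nabla_b\varphi$, and $X=\varphi^a\varphi_a$. The effective metric
\begin{equation}
{\bf g}_{ab}=g_{ab}-\varphi_a\varphi_b/X_C
\end{equation}
is Lorentzian where $X>X_C$. The constant $X_C$ belongs to the matter sector and does not enter the vacuum field equations, which are the only ones we consider. They follow from the Lagrangian \cite{M13,FMC}
\begin{equation}\label{eq:L}
\begin{aligned}
L={}&c_1R^2+c_2R_{ab}R^{ab}+c_3R_{abcd}R^{abcd}+c_4XR+c_5R^{ab}\varphi_a\varphi_b+c_6X^2\\
&+c_7(\Box\varphi)^2+c_8\varphi_{ab}\varphi^{ab}+c_9R+c_{10}X+c_{11}.
\end{aligned}
\end{equation}
Only $d\varphi$ appears, so it may be any closed one-form. The exact solution of FMC requires $c_4=c_6=c_{10}=0$.

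The Gauss-Bonnet density does not affect the field equations, and neither does the total derivative $\varphi_{ab}\varphi^{ab}+R^{ab}\varphi_a\varphi_b-(\Box\varphi)^2$. We may therefore use the Lagrangian $\bar L$ obtained by dropping the $c_3$ and $c_8$ terms and replacing $c_1,c_2,c_5,c_7$ with
\begin{equation}
\bar c_1=c_1-c_3,\qquad \bar c_2=c_2+4c_3,\qquad \bar c_5=c_5-c_8,\qquad \bar c_7=c_7+c_8 .
\end{equation}

Our starting point is the family
\begin{equation}\label{eq:family}
\bar L=A\left(X-X_0-\tfrac12\nu R\right)^2
+B\left[(X-X_0)^2+\nu X_0R-2\nu R^{ab}\varphi_a\varphi_b+\tfrac12\nu^2R_{ab}R^{ab}\right]+C(\Box\varphi)^2 ,
\end{equation}
where $\nu,X_0>0$. In terms of the couplings,
\begin{equation}
\begin{gathered}
\bar c_1=\tfrac14A\nu^2,\quad \bar c_2=\tfrac12B\nu^2,\quad c_4=-A\nu,\quad \bar c_5=-2B\nu,\quad c_6=A+B,\quad \bar c_7=C,\\
c_9=\nu X_0c_6,\qquad c_{10}=-2X_0c_6,\qquad c_{11}=X_0^2c_6 .
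\end{gathered}
\end{equation}
Counting $c_3$ and $c_8$, there are seven free parameters. We will be mainly interested in the range
\begin{equation}\label{eq:range}
B>0,\qquad 2A+B>0,\qquad C>\tfrac23\nu B ,
\end{equation}
in which the potential $c_6(X-X_0)^2$ has $c_6>0$.

These couplings are physically reasonable. Flat space with $\varphi=\sqrt{X_0}\,t$ is a solution. For a transverse traceless perturbation $H$ of its spatial metric, the two-derivative terms in $\bar L$ are (cf.\ Sec.~5.2 of \cite{M13})
\begin{equation}
\tfrac14\left[M_t(\partial_tH)^2-M_s(\vec\nabla H)^2\right],\qquad
M_t=-c_9-(c_4+\bar c_5)X_0,\qquad M_s=c_9+c_4X_0 .
\end{equation}
In the range \eqref{eq:range}, one has
\begin{equation}
M_t=M_s=M:=\nu BX_0>0 .
\end{equation}
Long gravitational waves thus have a positive kinetic term, and they travel on the light cones of ${\bf g}_{ab}$ if $X_C=X_0/2$. The last inequality in \eqref{eq:range} reads $3\bar c_7X_0>2M_t$, which selects the branch of \cite{FMC25} on which the massless scalar is not a ghost.

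\subsection{The action as a sum of squares}

Consider configurations
\begin{equation}\label{eq:warp}
g=h+r^2\gamma_k,\qquad r=e^\sigma ,
\end{equation}
where the metric $h_{ij}$ and the fields $\sigma$ and $d\varphi$ live on $\Sigma$. Here $\gamma_k$ is the Euclidean plane if $k=0$, and the round sphere of Gauss curvature $k$ if $k>0$. The field equations inherit the isometries of $\gamma_k$, so their mixed components vanish and their components along $\gamma_k$ are proportional to $\gamma_k$. All of the field equations therefore follow by varying $h$, $\sigma$, and $\varphi$ in the reduced action
\begin{equation}
S=\int_\Sigma r^2\bar L\,dA .
\end{equation}

Let $K$, $\Delta$, and $dA$ be the Gauss curvature, Laplacian, and area element of $h$. The Ricci tensor of $g$ is $\kappa h_{ij}-2N_{ij}$ along $\Sigma$ and $f r^2\gamma_k$ along the fiber, where
\begin{equation}
\kappa=K-\frac{\Delta r}{r},\qquad
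N_{ij}=\frac1r\left(\nabla_i\nabla_jr-\tfrac12h_{ij}\Delta r\right),\qquad
f=\frac{k}{r^2}-\frac{\Delta(r^2)}{2r^2}.
\end{equation}
It follows that
\begin{equation}
R=2\kappa+2f,\qquad R_{ab}R^{ab}=2\kappa^2+4N_{ij}N^{ij}+2f^2,\qquad
R^{ab}\varphi_a\varphi_b=\kappa X-2N^{ij}\varphi_i\varphi_j .
\end{equation}
Define $Y=X-X_0-\nu\kappa$. The first term in Eq.~\eqref{eq:family} is $A(Y-\nu f)^2$, and the square bracket is
\begin{equation}\label{eq:bracket}
Y^2+\nu^2f^2+2\nu^2N_{ij}N^{ij}+4\nu N^{ij}\varphi_i\varphi_j+2\nu X_0f .
\end{equation}

Only the last two terms in \eqref{eq:bracket} are not squares. Up to a total derivative, $r^2f$ equals $k$. To treat the other term, introduce
\begin{equation}
\Pi_{ij}=\varphi_i\varphi_j-\tfrac12Xh_{ij},\qquad p=h^{ij}\sigma_i\varphi_j,\qquad q=\epsilon^{ij}\sigma_i\varphi_j ,
\end{equation}
with $\sigma_i=\nabla_i\sigma$. These satisfy
\begin{equation}
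\nabla^i\Pi_{ij}=\varphi_j\Delta\varphi,\qquad p^2+q^2=X\sigma^i\sigma_i,\qquad \Box\varphi=\Delta\varphi+2p .
\end{equation}
One integration by parts then gives
\begin{equation}
\begin{aligned}
\int r^2N^{ij}\varphi_i\varphi_j\,dA
&=\int r\,\Pi^{ij}\nabla_i\nabla_jr\,dA
=-\int r^2\left[\tfrac12(p^2-q^2)+p\,\Delta\varphi\right]dA\\
&=\int r^2\left[\tfrac32\left(p-\tfrac13\Box\varphi\right)^2+\tfrac12q^2-\tfrac16(\Box\varphi)^2\right]dA .
\end{aligned}
\end{equation}
Up to boundary terms, we arrive at the exact identity
\begin{equation}\label{eq:squares}
\begin{aligned}
S=2Mk\int_\Sigma dA+\int_\Sigma r^2\Big[&A(Y-\nu f)^2+B\left(Y^2+\nu^2f^2+2\nu^2N_{ij}N^{ij}\right)\\
&+6\nu B\left(p-\tfrac13\Box\varphi\right)^2+2\nu Bq^2+\left(C-\tfrac23\nu B\right)(\Box\varphi)^2\Big]dA .
\end{aligned}
\end{equation}

For $k=0$, each of the quantities $Y$, $f$, $N_{ij}$, $p$, $q$, and $\Box\varphi$ vanishes if
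\begin{equation}\label{eq:vortex}
r=1,\qquad \Delta\varphi=0,\qquad \nu K=X-X_0 .
\end{equation}
Since the integrand is quadratic in these quantities, the first variation of $S$ vanishes as well. Every solution of Eq.~\eqref{eq:vortex} therefore solves the full four-dimensional field equations. As a check, for $r=1$ and $\Delta\varphi=0$, the $yy$ component of the metric equation given in \cite{FMC} reduces to $c_6Y^2+\nu(2A+B)\Delta Y=0$.

The quadratic form $A(Y-\nu f)^2+B(Y^2+\nu^2f^2)$ in $(Y,\nu f)$ has eigenvalues $B$ and $2A+B$. In the range \eqref{eq:range}, the square bracket in Eq.~\eqref{eq:squares} is thus positive definite. No change of $(h,\sigma,\varphi)$ with compact support in $\Sigma$ can then lower the action of a solution of Eq.~\eqref{eq:vortex}.

\subsection{Complete models for SCDSs}

Given a flat SCDS geometry, we take $h$ in the conformal class of $\Sigma$ and set
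\begin{equation}\label{eq:ansatz}
d\varphi=\sqrt{X_0}\,{\rm Re}\,\alpha,\qquad h=e^U|\alpha|^2,\qquad m^2=2X_0/\nu .
\end{equation}
Then $\Delta\varphi=0$ and $X=X_0e^{-U}$. The function $U$ must diverge at the zeros of $\alpha$ in such a way that $h$ is smooth and nondegenerate there. Away from the zeros, the last of Eqs.~\eqref{eq:vortex} is the vortex equation
\begin{equation}\label{eq:taubes}
(\partial_t^2+\partial_x^2)U=m^2(e^U-1).
\end{equation}
Let $d$ denote the distance to the nearest zero in the metric $|\alpha|^2$.

\begin{result}\label{res:1}
For every flat SCDS geometry, there is exactly one smooth metric $h$ of the form \eqref{eq:ansatz} with $\nu K=X-X_0$ and $X\le X_0$. The metric $g=h+dy^2+dz^2$ is complete, and $(g,\varphi)$ solves the field equations for all couplings in the family \eqref{eq:family}. Moreover,
\begin{equation}\label{eq:bounds}
1\le e^U\le1+\frac{8}{m^2d^2},\qquad\quad U\le\frac{\ln9}{I_0(md-1)}\quad(md\ge1),
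\end{equation}
where $I_0$ is the modified Bessel function. As $d\to\infty$, $U$ and each of its derivatives are $O(\sqrt{md}\,e^{-md})$.
\end{result}

To prove this, fix a smooth conformal metric $\hat h$ and write $h=e^\Phi\hat h$. The equation becomes
\begin{equation}\label{eq:Phi}
\hat\Delta\Phi=2\hat K+m^2\left(e^\Phi-|\alpha|^2/\hat h\right),
\end{equation}
which is regular at the zeros. Its right-hand side increases with $\Phi$, so the comparison principle applies \cite{GT}.

We first obtain a local upper bound. On a coordinate disk $|Z|<b$, take $\hat h=|dZ|^2$ and write $\alpha=F\,dZ$, with $|F|\le F_0$. The function defined by
\begin{equation}
e^{\Phi_+}=\left(F_0^2+\frac{8}{m^2b^2}\right)\frac{b^4}{(b^2-|Z|^2)^2}
\end{equation}
obeys
\begin{equation}
\hat\Delta\Phi_+=\frac{8b^2}{(b^2-|Z|^2)^2}\le m^2\left(e^{\Phi_+}-|F|^2\right),
\end{equation}
and it diverges on the boundary. Every solution that is smooth on the closed disk therefore satisfies $\Phi\le\Phi_+$.

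If $\Sigma$ is compact, its genus is at least two, and we may take $\hat K=-1$. Large negative and large positive constants are then a subsolution and a supersolution of Eq.~\eqref{eq:Phi}, so a smooth solution exists. It has $U\ge0$, because $U\to+\infty$ at the zeros and Eq.~\eqref{eq:taubes} forbids a negative minimum.

If $\Sigma$ is not compact, exhaust it by smooth compact domains $\Omega_1\subset\Omega_2\subset\cdots$ whose interiors contain the zeros. On $\Omega_n$, solve Eq.~\eqref{eq:Phi} with $h_n=|\alpha|^2$ on the boundary. This Dirichlet problem has a smooth solution, since it is the minimization of a strictly convex, coercive functional. As before, $h_n\ge|\alpha|^2$, and comparison on $\Omega_n$ then gives $h_{n+1}\ge h_n$. The sequence is locally bounded above by $\Phi_+$, so interior elliptic estimates yield a smooth limit $h\ge|\alpha|^2$. This inequality also shows that $h$ is complete.

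Now consider any solution with $U\ge0$, and a point at distance $d$ from the zeros. By completeness, a Euclidean disk of radius $d$ can be isometrically immersed about this point. Applying $\Phi\le\Phi_+$ on it, with $F=1$ and $b\to d$, gives the first bound in \eqref{eq:bounds}. In particular, $U\le\ln9$ on the concentric disk of radius $d-1/m$. Since $(\partial_t^2+\partial_x^2)U\ge m^2U$, comparison with a multiple of $I_0(m|Z|)$ on the smaller disk gives the second bound. Interior estimates for Eq.~\eqref{eq:taubes} on disks of radius $1/m$ extend the decay to derivatives.

Finally, if $h$ and $h'$ are two such solutions, then $\ln(h/h')$ is smooth and tends to zero outside compact sets. The comparison principle gives $h=h'$, which completes the proof.

The effective metric of the solution is
\begin{equation}
{\bf g}={\bf g}_{\rm flat}+(e^U-1)(dt^2+dx^2).
\end{equation}
By \eqref{eq:bounds}, it is Lorentzian wherever
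\begin{equation}
m^2d^2>\frac{8X_C}{X_0-X_C},
\end{equation}
and it approaches Eq.~\eqref{eq:flat} exponentially fast, together with its curvature. Each SCDS has been replaced by a Euclidean core, of flat radius at most $\sqrt8/m$ when $X_C=X_0/2$. As in \cite{FMC}, the regular variables are $g_{ab}$ and $\varphi$, and ${\bf g}_{ab}$ degenerates at the edge of a core.

For the isolated SCDS, the solution is
\begin{equation}
\varphi=\tfrac12\sqrt{X_0}\,(u^2-v^2),\qquad h=e^{\Phi(\rho)}(du^2+dv^2),\qquad
\Phi''+\Phi'/\rho=m^2(e^\Phi-\rho^2),
\end{equation}
where $\rho=|Z|$. The clock field has the profile proposed by FMC. The difference lies in the metric, whose curvature holds $X$ below $X_0$ and drives it to $X_0$ at infinity.

\subsection{Complete solutions for an open set of couplings}
\label{sec:open}

The family \eqref{eq:family} imposes four relations on the eleven couplings, and one might worry that complete solutions disappear when these relations are violated. We now show that they need not, provided that the transverse planes are allowed to bend into large spheres.

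Fix $T,\ell>0$, let $\zeta=t+ix$, and let $\wp(\zeta)$ be the Weierstrass function with periods $2T$ and $2i\ell$. We take for $\Sigma$ the compact Riemann surface
\begin{equation}\label{eq:curve}
w^4=4(\wp-e_1)(\wp-e_2)(\wp-e_3),\qquad w^2=\wp'(\zeta),\qquad \alpha=d\zeta=\frac{d\wp}{w^2},
\end{equation}
where the $e_i$ are real. This well-known surface of genus three \cite{HS} is a double cover of the rectangular torus, branched over $\zeta=0,\,T,\,i\ell,\,T+i\ell$. The form $\alpha$ has a simple zero at each of these four points.

The maps $(\wp,w)\mapsto(\wp,iw)$ and $(\wp,w)\mapsto(\bar\wp,\bar w)$ generate a group $G$ of order eight. The first reverses the sign of ${\rm Re}\,\alpha$ and the second preserves it. Let $(h_0,\theta)$, with $\theta=\sqrt{X_0}\,{\rm Re}\,\alpha$, be the solution given by Result~\ref{res:1}. By uniqueness, $h_0$ is invariant under $G$.

\begin{result}\label{res:2}
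Let $c^{(0)}\in\mathbb R^{11}$ be couplings in the family \eqref{eq:family} that satisfy \eqref{eq:range}. Fix $T,\ell,\delta>0$ and an integer $j\ge2$. There is a nonempty open set $\mathcal U\subset\mathbb R^{11}$, with $c^{(0)}$ in its closure, such that for every $c\in\mathcal U$ the field equations have a smooth solution of the form \eqref{eq:warp} on $\Sigma\times S^2$. It has $0<k<\delta$, and $(h,\sigma,d\varphi)$ is within $\delta$ of $(h_0,0,\theta)$ in $C^j(\Sigma)$.
\end{result}

The proof is a Lyapunov-Schmidt reduction. We solve all but two of the equations by the implicit function theorem, and we solve the last two by adjusting $k$ and the conformal structure of $\Sigma$.

Let $\Pi^{(0)}_{ij}$ be the tensor $\Pi_{ij}$ of $(h_0,\theta)$. For small $s$, consider
\begin{equation}\label{eq:slice}
h=e^{2\omega}h_s,\qquad h_s=h_0+s\,\Pi^{(0)},\qquad d\varphi=\theta+d\chi .
\end{equation}
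We require that $\omega$ and $\sigma$ be invariant under $G$, that $\sigma$ have zero mean, and that $\chi$ change sign under $G$ as $\theta$ does. Let $E_\omega$, $E_\sigma$, and $E_\chi$ be the variational derivatives of $S$. These derivatives and all means are taken with respect to the fixed area element of $h_0$. Because $S$ is even in $\varphi$, each $E$ has the same symmetry as the corresponding field.

\emph{The elliptic equations.} We first solve
\begin{equation}\label{eq:LS}
E_\omega=0,\qquad E_\chi=0,\qquad E_\sigma=\text{const}.
\end{equation}
The linearization of this system at $\omega=\sigma=\chi=s=k=0$ and $c=c^{(0)}$ is the Hessian of Eq.~\eqref{eq:squares}. It is self-adjoint, and its leading part comes from the quadratic Lagrangian
\begin{equation}
\tfrac13B\nu^2(\Delta\omega-\Delta\sigma)^2+\tfrac13(3A+2B)\nu^2(\Delta\omega+2\Delta\sigma)^2+C(\Delta\chi)^2 .
\end{equation}
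All three coefficients are positive by \eqref{eq:range}, so the system is elliptic.

For an element of the kernel, positivity of Eq.~\eqref{eq:squares} forces the linearizations of $p$, $q$, $\Box\varphi$, and $Y$ to vanish. The first two give $X\sigma^i\sigma_i=0$, and hence $\sigma=0$. The third then gives $\Delta\chi=0$, and hence $\chi=0$, since the symmetry excludes constants. The fourth becomes
\begin{equation}
0=-2X\omega+\nu(2K\omega+\Delta\omega)=\nu\Delta\omega-2X_0\,\omega ,
\end{equation}
and hence $\omega=0$. The linearization is therefore an isomorphism from $C^{j+4,1/2}$ to $C^{j,1/2}$ on functions with the stated symmetries and means.

By the implicit function theorem, Eq.~\eqref{eq:LS} has a locally unique solution that depends smoothly on $(s,k,c)$ near $(0,0,c^{(0)})$. It is smooth on $\Sigma$ by elliptic regularity. We denote its action by $\Gamma(s,k,c)$. Because of Eq.~\eqref{eq:LS}, the first derivatives of $\Gamma$ can be computed with $(\omega,\sigma,\chi)$ held fixed.

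\emph{The two remaining equations.} The replacement $r\to\lambda r$, $k\to\lambda^2k$ multiplies $S$ by $\lambda^2$. Differentiating at $\lambda=1$ shows that the integral of $E_\sigma$ is $2(\Gamma-k\,\partial_k\Gamma)$. Thus $E_\sigma=0$ exactly when $\Gamma=k\,\partial_k\Gamma$. Suppose that this holds.

The only field equation left is $\Theta^{ij}=0$, where $\Theta^{ij}$ is the trace-free part of $\delta S/\delta h_{ij}$. Since all the other equations hold, invariance of $S$ under diffeomorphisms of $\Sigma$ gives $\nabla_i\Theta^{ij}=0$. Hence $\Theta_{ij}$ is the real part of a quadratic differential that is holomorphic for the conformal structure of $h_s$, and it is invariant under $G$.

The quotient of $\Sigma$ by $w\mapsto iw$ is a sphere with four branch points. An invariant holomorphic quadratic differential descends to one on this sphere with at most simple poles at those points. Such differentials form a complex line, and invariance under the reflection in $G$ leaves a real line. This line contains the nonzero tensor $\Pi^{(s)}$ built from the $h_s$-harmonic one-form cohomologous to $\theta$. Therefore $\Theta=\vartheta\,\Pi^{(s)}$ for some constant $\vartheta$, and
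\begin{equation}
\partial_s\Gamma=\vartheta\int_\Sigma\big\langle\Pi^{(s)},\Pi^{(0)}\big\rangle_{h_s}\,dA_{h_s}.
\end{equation}
The factor $e^{2\omega}$ has canceled. The integral is positive at $s=0$, and so for all small $s$. We conclude that all of the field equations hold if
\begin{equation}\label{eq:two}
\Gamma-k\,\partial_k\Gamma=0,\qquad\partial_s\Gamma=0 .
\end{equation}

\emph{Solution of the remaining equations.} For each small $s$, Result~\ref{res:1} supplies a vortex solution with the conformal structure of $h_s$ and with $d\varphi$ cohomologous to $\theta$. It has the required symmetry by uniqueness. It depends smoothly on $s$, because the linearization $\hat\Delta-m^2e^\Phi$ of Eq.~\eqref{eq:Phi} is invertible. It is therefore the solution of Eq.~\eqref{eq:LS} at $k=0$, $c=c^{(0)}$, and Eq.~\eqref{eq:squares} gives
\begin{equation}
\Gamma(s,0,c^{(0)})=0,\qquad\partial_k\Gamma(s,0,c^{(0)})=2M\mathcal A(s),
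\end{equation}
where $\mathcal A(s)$ is its area.

Integrating $\nu K=X-X_0$, with $\int K\,dA=-8\pi$, gives $X_0\mathcal A=8\pi\nu+\int X\,dA$. The last integral is conformally invariant, and it is stationary with respect to $\chi$. Consequently,
\begin{equation}\label{eq:Aprime}
X_0\,\mathcal A'(0)=-\int_\Sigma\Pi^{(0)}_{ij}\,\Pi^{(0)\,ij}\,dA<0 .
\end{equation}

Now put $c=c^{(0)}+\epsilon c'$ and $k=\epsilon k'$. The function $\Gamma/\epsilon$ extends smoothly to $\epsilon=0$, where it equals
\begin{equation}
V(s,c')+2Mk'\mathcal A(s).
\end{equation}
Here $V$ is the action of the vortex solution evaluated with the couplings $c'$. After division by $\epsilon$, Eqs.~\eqref{eq:two} at $\epsilon=0$ read
\begin{equation}\label{eq:limit}
V=0,\qquad\partial_sV+2Mk'\mathcal A'=0 .
\end{equation}
Let $c'_*$ be the direction whose only nonzero components are $c'_{11}=-2M$ and $c'_9=-M\mathcal A(0)/8\pi$. Since $\int R\,dA=-16\pi$, we have
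\begin{equation}
V(s,c'_*)=2M\left[\mathcal A(0)-\mathcal A(s)\right].
\end{equation}
Equations \eqref{eq:limit} are then solved by $s=0$, $k'=1$. Their Jacobian with respect to $(s,k')$ is $-4M^2\mathcal A'(0)^2$, which is nonzero by Eq.~\eqref{eq:Aprime}.

A second use of the implicit function theorem solves Eqs.~\eqref{eq:two} for all $(\epsilon,c')$ near $(0,c'_*)$, with $k'$ near $1$. In particular, $k>0$ when $\epsilon>0$. For sufficiently small $\epsilon_0$, the open set
\begin{equation}
\mathcal U=\left\{c^{(0)}+\epsilon c'\ :\ 0<\epsilon<\epsilon_0,\ |c'-c'_*|<\epsilon_0\right\}
\end{equation}
has all of the properties stated in Result~\ref{res:2}.

For small $\delta$, the four nondegenerate saddles of $\varphi$ on $\Sigma$ persist, and no others appear. If $T,\ell\gg1/m$, the bounds \eqref{eq:bounds} show that the effective metric is Lorentzian and nearly flat everywhere except within a distance of order $1/m$ of the four saddle two-spheres. On the covering space obtained by unwrapping $t$, the clock field is single valued and the solution is still complete. It describes a universe in which space is cut and reconnected at intervals $T$.

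\subsection{Exact saddles for generic couplings}
\label{sec:generic}

Far from the family \eqref{eq:family}, we have no global construction. It is nevertheless possible to replace the pointwise expansion of FMC with an exact solution on a region that contains the whole Euclidean core. For $n\in\{1,2,3\}$ and $l_0>0$, consider the harmonic profile
\begin{equation}\label{eq:profile}
\varphi_0=\frac{n\,x_0^2-x_1^2-\cdots-x_n^2}{2l_0},\qquad\rho_0=\sqrt{X_C}\,l_0 .
\end{equation}
The case $n=1$ is the saddle of FMC. The case $n=3$ is spherically symmetric. As $\varphi_0$ increases through zero, its level surface is a neck $\mathbb R\times S^2$ that pinches off and separates into two sheets.

\begin{result}\label{res:3}
Suppose only that
\begin{equation}\label{eq:nondeg}
c_2+4c_3\ne0,\qquad3c_1+c_2+c_3\ne0,\qquad c_7+c_8\ne0 .
\end{equation}
Fix $n$ and any $\Lambda>1$. For all sufficiently small $l_0$, the field equations have a real analytic solution with the rotation, reflection, and translation symmetries of $\varphi_0$ on the region $x_0^2+\cdots+x_n^2\le\Lambda^2\rho_0^2$. Regarded as functions of $x^\mu/\rho_0$, the differences $g_{\mu\nu}-\delta_{\mu\nu}$ and $(\varphi-\varphi_0)/(X_Cl_0)$ are $O(l_0^2)$ there, with each of their derivatives.
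\end{result}

To prove this, we rescale by $x^\mu=\epsilon\,\xi^\mu$ and $\varphi=\lambda\psi$, and remove a factor $\epsilon^2$ from the metric. The Lagrangian becomes
\begin{equation}
\bar c_1R^2+\bar c_2R_{ab}R^{ab}+\epsilon^2c_9R+\epsilon^4c_{11}
+\lambda^2\left[\bar c_7(\Box\psi)^2+c_4XR+\bar c_5R^{ab}\psi_a\psi_b+\epsilon^2c_{10}X\right]+\lambda^4c_6X^2 ,
\end{equation}
where all quantities now refer to the rescaled fields. We divide the scalar equation by $\lambda^2$. It then consists of $2\bar c_7\Box^2\psi$ and terms with at most three derivatives of either field. The metric equation is
\begin{equation}\label{eq:E}
E_{ab}:=\bar c_2\Box G_{ab}+(2\bar c_1+\bar c_2)(g_{ab}\Box-\nabla_a\nabla_b)R+\cdots=0 ,
\end{equation}
where $G_{ab}$ is the Einstein tensor. The omitted terms are quadratic in the curvature or carry a factor $\epsilon^2$ or $\lambda^2$. They contain at most two derivatives of the metric and three of $\psi$. Both equations are polynomial in $\epsilon^2$ and $\lambda^2$.

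We use the Cauchy-Kovalevskaya method, which has been applied to fourth-order gravity in \cite{CKT}, for instance. Write $\tau=\xi^0$ and take the metric to be $d\tau^2+g_{IJ}d\xi^Id\xi^J$. In $E_{IJ}$, the trace-free part of $\partial_\tau^4g_{IJ}$ has coefficient $-\bar c_2/2$, and its trace has coefficient $-2(3\bar c_1+\bar c_2)$. By \eqref{eq:nondeg}, the equations $E_{IJ}=0$ and the scalar equation can be solved for $\partial_\tau^4g_{IJ}$ and $\partial_\tau^4\psi$.

Let $\varrho^2=(\xi^1)^2+\cdots+(\xi^n)^2$. At $\tau=0$, we prescribe vanishing first and third $\tau$ derivatives, and
\begin{equation}\label{eq:data}
g_{IJ}=\delta_{IJ},\qquad\partial_\tau^2g_{IJ}=\eta(\varrho)\,\delta_{IJ},\qquad\psi=-\tfrac12\varrho^2,\qquad\partial_\tau^2\psi=n .
\end{equation}
The constraints $E_{\tau I}=0$ hold at $\tau=0$ by symmetry under $\tau\to-\tau$.

For the remaining constraint, let $\Delta_3$ be the flat spatial Laplacian. To first order in $\eta$, one has $R=-3\eta$ and $\Box G_{\tau\tau}=\Delta_3\eta$ at $\tau=0$. The terms of $E_{\tau\tau}$ that involve derivatives of $\eta$ therefore add up to $-2(3\bar c_1+\bar c_2)\Delta_3\eta$. No others occur, because the first derivatives of the metric vanish at $\tau=0$ and the omitted terms in Eq.~\eqref{eq:E} contain at most second derivatives of it. The constraint is thus
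\begin{equation}
\eta''+\frac{n-1}{\varrho}\,\eta'=P(\eta,\varrho^2,\epsilon^2,\lambda^2),
\end{equation}
where $P$ is a polynomial that vanishes when $\eta=\epsilon=\lambda=0$. With $\eta(0)=0$, this is equivalent to
\begin{equation}
\eta(\varrho)=\varrho^2\int_0^1\!\!\int_0^1 a\,b^{\,n-1}\,P\big(\eta(ab\varrho),a^2b^2\varrho^2,\epsilon^2,\lambda^2\big)\,db\,da .
\end{equation}
On a sufficiently small polydisk, the right-hand side is a contraction of the unit ball of bounded holomorphic functions of $(\varrho^2,\epsilon^2,\lambda^2)$. Its fixed point gives analytic data, with $\eta=0$ when $\epsilon=\lambda=0$.

We now apply the Cauchy-Kovalevskaya theorem, treating $\epsilon^2$ and $\lambda^2$ as additional independent variables. This produces a solution of the evolution equations that is jointly analytic on a ball $|\xi|\le\xi_*$ for all small $\epsilon$ and $\lambda$, with $\xi_*$ independent of both. By uniqueness, the solution has the symmetries of the data, and it extends by translation in the remaining $3-n$ directions. Also by uniqueness, at $\epsilon=\lambda=0$ it is the flat metric with $\psi=(n\tau^2-\varrho^2)/2$.

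Since the scalar equation holds, diffeomorphism invariance gives $\nabla^aE_{ab}=0$. With $E_{IJ}=0$, this is a linear homogeneous Cauchy-Kovalevskaya system for $E_{\tau\tau}$ and $E_{\tau I}$ with zero data. The constraints therefore hold everywhere.

It remains to choose
\begin{equation}
\epsilon=\Lambda\rho_0/\xi_*,\qquad\lambda=\epsilon^2/l_0=\Lambda^2X_Cl_0/\xi_*^2 .
\end{equation}
Both are $O(l_0)$, and undoing the rescaling gives Result~\ref{res:3}.

In these solutions,
\begin{equation}
X/X_C=(n^2x_0^2+x_1^2+\cdots+x_n^2)/\rho_0^2+O(l_0^2).
\end{equation}
For small $l_0$, the Euclidean core thus lies strictly inside the region covered, and it is surrounded by a Lorentzian region that reaches out to $\Lambda$ core radii.

\section{Summary and Discussion}
\label{sec:disc}

We have shown that the ELST of \cite{M13} has smooth, complete solutions that describe SCDSs at long distances. The reason is the identity \eqref{eq:squares}, which reduces fourth-order field equations to a single vortex equation. For the couplings \eqref{eq:family}, this regularizes the isolated SCDS, the trousers spacetime, and every other flat SCDS geometry, with exponentially small corrections. In the range \eqref{eq:range}, these solutions minimize the action among plane-symmetric configurations. The same positivity allowed us to obtain complete spherically symmetric solutions for an open set of couplings. For all couplings satisfying \eqref{eq:nondeg}, we found exact local solutions that contain the Euclidean core and a Lorentzian region around it.

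The solutions also bear on a proposal of FMC, that the Euler characteristic term in the action might suppress teleporters and time machines. On $\Sigma\times\mathbb R^2$ with $r=1$, the Gauss-Bonnet density vanishes identically, and Eq.~\eqref{eq:vortex} gives $L=\tfrac12c_8\Delta X$. By Result~\ref{res:1}, this integrates to zero. A plane-symmetric teleporter therefore has the same action as flat space, and that mechanism does not act on it. Time machines can be excluded more simply, by requiring $\varphi$ to be single valued. The gradient of $\varphi$ is timelike throughout the Lorentzian region, so that region then contains no closed timelike curves.

Our results have limitations. The asymptotically flat solutions require the relations \eqref{eq:family}. The open set in Result~\ref{res:2} has a point of that family in its closure, but we have not shown that it fills a neighborhood of the point, and the solutions it supports are periodic. The solutions of Result~\ref{res:3} are local, and their cores are small. We have not studied stability under perturbations that break the symmetry of Eq.~\eqref{eq:warp}, and the analysis is classical and without matter.

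In particular, we have not constructed a spacetime in which a black hole forms and evaporates. The $n=3$ solution of Sec.~\ref{sec:generic} has the symmetry and local topology expected at the end point. Matching it to an exterior with Hawking radiation and to a regularized interior remains an open problem.

\end{document}
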